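\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tl}{\mathtt{l}}
\newcommand{\tn}{\mathtt{n}}
\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
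\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Ringel duality and Koszul duality via comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Bodzenta and J. K\"ulshammer proved that Koszul duality turns a directed bocs $(A,V)$ with right algebra $R$ into a bocs $(B,W)$ whose right algebra is the Ringel dual of $R$. We give a short proof that stays inside module categories. The relations of $B$ and $W$ are the axioms for a $V$-coaction on a projective $A$-module and for a morphism of such comodules. Hence the representations of $(B,W)$ are the $R$-modules that are injective over $A$, and these are the modules with a costandard filtration. The proof also produces an explicit characteristic tilting module.
\end{abstract}

\maketitle

\section{Introduction}

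Quasi-hereditary algebras \cite{CPS88} provide a common language for Schur algebras, blocks of category $\mathcal{O}$ and many exceptional collections in geometry. Such an algebra has two distinguished families of modules, the standard and the costandard ones. C. Ringel \cite{Rin91} showed that the costandard modules serve as the standard modules of a second quasi-hereditary algebra, now known as the Ringel dual. A different approach to the subject is due to S. Koenig, J. K\"ulshammer and S. Ovsienko \cite{KKO14}. They proved that, up to Morita equivalence, the quasi-hereditary algebras are the right algebras of directed bocses, that is, the duals of certain corings. This correspondence was developed further in \cite{BKK20,Con20}, and \cite{BCKK26} compares the duality of corings with Ringel duality.

It is natural to ask how a bocs for the Ringel dual can be computed from a bocs for the algebra itself. The answer is the following theorem of A. Bodzenta and J. K\"ulshammer \cite[Introduction and Theorem 8.2]{BK18}.

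\begin{thm*}
Let $\fA=(A,V)$ be a directed bocs with right algebra $R$, and let $\Vb\subset V$ be the kernel of the counit. Divide the dual bar construction of the DG algebra $T_A(\Vb)$ by the DG ideal generated by its elements of negative degree. The quotient defines a directed bocs $\fB=(B,W)$, and the right algebra of $\fB$ is Morita equivalent to the Ringel dual of $R$.
\end{thm*}

According to \cite{BK18}, the construction and a sketch of a proof go back to work of Ovsienko from 2006, which we know only through that account. The proof in \cite{BK18} is, to our knowledge, the only complete one so far. It takes place in the derived category of the exact category $\modu\fA$. Certain complexes $\Box_\ti$ are shown to be homotopically projective, their duals are identified with the costandard modules, and their iterated cones and the morphisms between these are brought into normal form. The Dlab--Ringel standardisation theorem then concludes the argument.

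The proof given here needs none of these steps. We collect the generators of $B$ in one element $\xi$ and the generators of $W$ in one element $\eta$. If $\mu$ is the comultiplication of $V$, the relations of $B$ and $W$ become
\[
\mu(\xi)=\xi\xi \qquad\text{and}\qquad \eta\xi=\xi\eta .
\]
The first equation says that $\xi$ is a coaction of $V$ on a projective $A$-module. The second says that $\eta$ is a morphism of comodules. Now comodules are right $R$-modules, and a left $R$-module has a costandard filtration exactly when it is injective over $A$. Write $\DD$ for the vector space dual and $\LL\subset A$ for the span of the vertex idempotents. We obtain the following more precise statement, see Theorems \ref{equivalence} and \ref{main}.

\begin{thm*}
The assignment $Y\mapsto \DD A\otimes_\LL Y$ is an equivalence from $\modu\fB$ to the category of $R$-modules with a costandard filtration. It sends $B$ to a characteristic tilting module $T=\DD A\otimes_\LL B$, and the right algebra of $\fB$ is isomorphic to $\End_R(T)^{\op}$.
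\end{thm*}

Several ideas in this argument are known. The passage from $\xi$ to a coaction is an instance of T. Brzezi\'nski's correspondence between flat connections and comodules over a coring with a grouplike element \cite{Brz03}. The link between costandard modules and injective modules over an exact Borel subalgebra is due to Koenig \cite[Theorem A]{Koe95}. The description of representations of $\fB$ by linear maps satisfying quadratic equations appears in \cite[Sections 6--8]{BK18}. Our contribution is to recognise these data as the $A$-injective $R$-modules themselves, so that no complexes of $\fA$-modules have to be formed. We prove what we need of all three ideas. From the theory of quasi-hereditary algebras, the proof uses only Ringel's $\Ext^1$-criterion (Theorem \ref{ringel}) and the description of the standard modules of $R$ (Theorem \ref{kko}). No result of \cite{BK18} is used.

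Section \ref{sec:notation} sets up notation, and Sections \ref{sec:qh} and \ref{sec:bocs} contain the background on quasi-hereditary algebras and bocses. In Section \ref{sec:koszul} we define $\fB$ and derive the two equations above. Section \ref{sec:nabla} identifies the representations of $\fB$, and Section \ref{sec:ringel} deduces the main theorem.

\section{Notation}\label{sec:notation}

The ground field $\Bbbk$ is algebraically closed and $\DD=\Hom_\Bbbk(-,\Bbbk)$. Modules are finite dimensional, and they are left modules unless we say otherwise. We put $\LL=\Bbbk^{\tn}$, with primitive idempotents $e_{\mathtt 1},\dots,e_\tn$. Unadorned tensor products of modules and bimodules are taken over $\LL$.

A basis of an $\LL$-bimodule $X$ is always a union of bases of the spaces $e_\tl Xe_\ti$. The dual basis vector of $x\in e_\tl Xe_\ti$ is written $\hat x$; it lies in $e_\ti(\DD X)e_\tl$. We identify $\DD(X\otimes X')$ with $\DD X'\otimes\DD X$, so that $\hat x'\otimes\hat x$ is dual to $x\otimes x'$.

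We shall compute with finite sums $\sum x\boxtimes f_x$, where $\boxtimes$ is a second symbol for $\otimes_\Bbbk$. Here $x$ lies in a bimodule over an algebra $A\supseteq\LL$, and $f_x$ is a linear map or an element of an algebra. When $x$ runs through a basis, we call the $f_x$ the \emphbf{coefficients} of the sum. Such sums are multiplied by the rule
\begin{equation}\label{product}
(x\boxtimes f)(x'\boxtimes f')=xx'\boxtimes f'f ,
\end{equation}
with no signs. The product $xx'$ stands for $x\otimes_Ax'$, with the usual identifications if one of the two bimodules is $A$. A map applied to such a sum acts on the factor on which it is defined.

\section{Quasi-hereditary algebras}\label{sec:qh}

Let $\Lambda$ be a finite dimensional algebra whose simple modules are indexed by $\mathtt 1,\dots,\tn$. The \emphbf{standard module} $\Delta(\ti)$ is the largest quotient of the $\ti$-th indecomposable projective module whose composition factors have indices at most $\ti$. The \emphbf{costandard module} $\nabla(\ti)$ is the largest submodule of the $\ti$-th indecomposable injective module with the same property. We write $\cF(\Delta)$ and $\cF(\nabla)$ for the categories of modules filtered by standard and by costandard modules, respectively. The algebra is \emphbf{quasi-hereditary} if $\Lambda\in\cF(\Delta)$ and $\End_\Lambda(\Delta(\ti))=\Bbbk$ for all $\ti$.

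\begin{thm}[\cite{Rin91}, see also \cite{DR92}]\label{ringel}
Let $M$ be a module over a quasi-hereditary algebra $\Lambda$. Then $M\in\cF(\nabla)$ if and only if $\Ext^1_\Lambda(\Delta(\ti),M)=0$ for all $\ti$. Dually, $M\in\cF(\Delta)$ if and only if $\Ext^1_\Lambda(M,\nabla(\ti))=0$ for all $\ti$.
\end{thm}

\begin{defn}
A \emphbf{characteristic tilting module} is a module $T$ with $\add T=\cF(\Delta)\cap\cF(\nabla)$. The algebra $\End_\Lambda(T)^{\op}$, which is determined up to Morita equivalence, is the \emphbf{Ringel dual} of $\Lambda$.
\end{defn}

\begin{rmk}\label{generator}
A module $T\in\cF(\nabla)$ is a characteristic tilting module provided that every $M\in\cF(\nabla)$ has the following two properties:
\begin{enumerate}[(a)]
\item $\Ext^1_\Lambda(T,M)=0$;
\item there is an exact sequence $0\to K\to T^m\to M\to 0$ with $K\in\cF(\nabla)$.
\end{enumerate}
Indeed, by Theorem \ref{ringel}, (a) gives $\add T\subseteq\cF(\Delta)\cap\cF(\nabla)$, and the sequence in (b) splits if $M$ also lies in $\cF(\Delta)$. In \cite{BK18} these two properties are taken as the definition.
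\end{rmk}

\section{Directed bocses}\label{sec:bocs}

\begin{defn}
A \emphbf{bocs} $\fA=(A,V)$ consists of an algebra $A$ and an $A$-bimodule $V$ with a coassociative bimodule map $\mu\colon V\to V\otimes_AV$, written $\mu(v)=\sum v_{(1)}\otimes v_{(2)}$, and a counit $\varepsilon\colon V\to A$.
\begin{enumerate}[(i)]
\item The objects of $\modu\fA$ are the $A$-modules. A morphism $M\to N$ is an $A$-bimodule map $V\to\Hom_\Bbbk(M,N)$. Composition is given by $(gf)(v)=\sum g(v_{(1)})f(v_{(2)})$, and the identity sends $v$ to multiplication by $\varepsilon(v)$.
\item The \emphbf{right algebra} of $\fA$ is $R_\fA=\End_\fA(A)^{\op}$. Evaluation at $1\in A$ identifies it with the space $\Hom_A(V,A)$ of left $A$-linear maps, with product
\[
(rr')(v)=\sum r'\bigl(v_{(1)}\,r(v_{(2)})\bigr).
\]
The formula $a\mapsto\varepsilon(-)a$ defines an algebra homomorphism $A\to R_\fA$.
\item The \emphbf{opposite bocs} $\fA^{\op}$ is obtained by reversing the product of $A$, the two actions on $V$ and the tensor factors of $\mu$.
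\item Let $A\supseteq\LL$ be finite dimensional with $e_\ti Ae_\ti=\Bbbk e_\ti$ for all $\ti$ and $e_\tl Ae_\ti=0$ for $\tl<\ti$. The bocs is \emphbf{directed} if $\varepsilon$ is surjective and $\Vb=\ker\varepsilon$ is a finite direct sum of bimodules $Ae_\tl\otimes_\Bbbk e_\ti A$ with $\ti<\tl$.
\end{enumerate}
\end{defn}

As in \cite{BK18}, we have replaced $A$ by its basic algebra in (iv). Its simple modules are denoted by $L(\ti)$. From now on, $\fA$ is a directed bocs and $R=R_\fA$.

\begin{thm}[{\cite[Theorem 11.2 and Corollary 11.4]{KKO14}}]\label{kko}
The algebra $R$ is quasi-hereditary, with standard modules $\Delta(\ti)=R\otimes_AL(\ti)$.
\end{thm}

The main theorem of \cite{KKO14} says that every quasi-hereditary algebra, together with its standard modules, arises in this way up to Morita equivalence.

By directedness, $e_\ti Ve_\ti$ is spanned by a unique element $\omega_\ti$ with $\varepsilon(\omega_\ti)=e_\ti$, and $e_\ti(V\otimes_AV)e_\ti$ is spanned by $\omega_\ti\otimes\omega_\ti$. The counit axiom then forces $\mu(\omega_\ti)=\omega_\ti\otimes\omega_\ti$. Thus $\omega=\sum_\ti\omega_\ti$ is grouplike (cf.\ \cite{Con20}), and it is the only grouplike element that commutes with $\LL$. We have $V=A\omega\oplus\Vb=\omega A\oplus\Vb$. In particular, $V$ is projective as a left $A$-module, and so $R$ is projective as a right $A$-module.

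A \emphbf{coaction} on a right $A$-module $N$ is an $A$-linear map $\rho\colon N\to N\otimes_AV$ which is counital, $(1\otimes\varepsilon)\rho=1$, and coassociative, $(1\otimes\mu)\rho=(\rho\otimes1)\rho$. The first part of the next lemma is standard in the theory of corings \cite{BW03}. The second is a form of \cite[Theorem A]{Koe95}.

\begin{lem}\label{comodules}
\begin{enumerate}[(i)]
\item Coactions on a right $A$-module $N$ correspond bijectively to right $R$-module structures extending the action of $A$. An $A$-linear map is $R$-linear if and only if it commutes with the coactions.
\item An $R$-module lies in $\cF(\nabla)$ if and only if it is injective as an $A$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $V$ is a finitely generated projective left $A$-module, evaluation gives a natural isomorphism $N\otimes_AV\cong\Hom_{A^{\op}}(R,N)$. So $A$-linear maps $\rho\colon N\to N\otimes_AV$ correspond to $A$-linear maps $N\otimes_AR\to N$, via $yr=(1\otimes r)\rho(y)$. The counit axiom says that $y\varepsilon=y$. Evaluating first $r$ and then $r'$ on $(\rho\otimes1)\rho(y)$ and on $(1\otimes\mu)\rho(y)$ gives $(yr)r'$ and $y(rr')$, respectively. These evaluations separate the elements of $N\otimes_AV\otimes_AV$, so coassociativity is equivalent to associativity. The claim on maps follows by naturality.

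(ii) The functor $R\otimes_A-$ is exact and left adjoint to restriction. Hence Theorem \ref{kko} gives $\Ext^1_R(\Delta(\ti),M)\cong\Ext^1_A(L(\ti),M)$. Now apply Theorem \ref{ringel}.
\end{proof}

\section{The Koszul dual bocs}\label{sec:koszul}

We recall the construction from \cite[Section 8]{BK18} and make its signs explicit. Following A. Roiter \cite{Roi80}, the tensor algebra $\cU=T_A(\Vb)\subseteq T_A(V)$ is a DG algebra, with $\Vb$ in degree one and
\[
\partial a=a\omega-\omega a\quad(a\in A),\qquad
\partial v=\mu(v)-\omega v-v\omega\quad(v\in\Vb).
\]
It is finite dimensional, and $\partial\LL=0$. Fix a homogeneous basis of $\cU$ whose part in degree zero consists of the $e_\ti$ and a basis of $\rad A$. In sums, the letters $u$, $a$ and $v$ run through the resulting bases of $\cU$, $A$ and $\Vb$.

The bar construction of $\cU$ is the tensor coalgebra $T_\LL(\cU[1])$, with the coderivation $\delta$ whose components are
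\[
[u]\mapsto-[\partial u],\qquad [u|u']\mapsto(-1)^{|u|}[uu'] .
\]
As in \cite{BK18}, the idempotents are allowed as letters. A non-zero word has fewer than $\tn$ other letters, so each degree is finite dimensional. The graded dual $\cD$ is therefore the tensor algebra over $\LL$ on generators $\hat u$ of degree $1-|u|$. Its differential is $d\phi=(-1)^{|\phi|+1}\phi\circ\delta$. In terms of the canonical elements $\tau_j=\sum_{|u|=j}u\boxtimes\hat u$ and the product \eqref{product}, this reads
\begin{equation}\label{differential}
\begin{aligned}
d\tau_0&=\tau_0\tau_0,\\
d\tau_1&=\partial\tau_0+\tau_1\tau_0-\tau_0\tau_1,\\
d\tau_2&=-\partial\tau_1-\tau_1\tau_1+\tau_0\tau_2+\tau_2\tau_0 .
\end{aligned}
\end{equation}
These are the first components of the usual equation for the universal twisting cochain.

\begin{defn}\label{def:dual}
Let $I\subset\cD$ be the DG ideal generated by the elements of negative degree, and let $\cU^!=\cD/I$. Put $B=\cU^!_0$ and $W=\cU^!_1/(dB)$, where $(dB)$ is the subbimodule generated by $dB$. The \emphbf{Koszul dual bocs} is $\fA^!=(B,W)$. Its comultiplication $\mu_W$ is induced by $d$, and its counit is given by $\varepsilon_W(\hat e_\ti)=e_\ti$ and $\varepsilon_W(\hat a)=0$ for $a\in\rad A$. The \emphbf{Ringel dual bocs} is $\fB=((\fA^{\op})^!)^{\op}$.
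\end{defn}

Now set
\[
\xi_0=\sum_\ti\omega_\ti\boxtimes e_\ti,\qquad
\xi=\xi_0-\tau_1=\xi_0-\sum_v v\boxtimes\hat v,\qquad
\eta=\tau_0=\sum_a a\boxtimes\hat a .
\]
The next proposition rewrites the definition in terms of $\xi$ and $\eta$, and confirms that it yields a directed bocs. Part (iii) is a special case of \cite[Lemmas 7.5--7.7]{KKO14}; we include a proof.

\begin{prop}\label{presentation}
\begin{enumerate}[(i)]
\item The algebra $B$ is the quotient of $T_\LL(\DD\Vb)$ by the ideal generated by the coefficients of $\mu(\xi)-\xi\xi$.
\item The bimodule $W$ is the quotient of $B\otimes\DD A\otimes B$ by the subbimodule generated by the coefficients of $\eta\xi-\xi\eta$.
\item The pair $(B,W)$ is a bocs with $\mu_W(\eta)=\eta\eta$. It is directed for the opposite order on $\mathtt 1,\dots,\tn$.
\item The bocses $\fB$ and $\fA^!$ coincide.
\end{enumerate}
\end{prop}

\begin{proof}
(i), (ii) Let $J\subset\cD$ be the ideal generated by the $\hat u$ with $|u|\geq2$. It contains all elements of negative degree, among them the $d\hat u$ with $|u|\geq3$. By the Leibniz rule, $I$ is generated by $J$ and the coefficients of $d\tau_2$. The definitions of $\omega$ and $\partial$ give
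\[
\mu(\xi_0)=\xi_0\xi_0,\qquad
\mu(\tau_1)=\partial\tau_1+\xi_0\tau_1+\tau_1\xi_0,\qquad
\partial\tau_0=\tau_0\xi_0-\xi_0\tau_0 .
\]
Together with \eqref{differential}, this yields
\begin{equation}\label{key}
\begin{aligned}
\mu(\xi)-\xi\xi&=-\partial\tau_1-\tau_1\tau_1\equiv d\tau_2\pmod J,\\
\eta\xi-\xi\eta&=\partial\tau_0+\tau_1\tau_0-\tau_0\tau_1=d\tau_1 .
\end{aligned}
\end{equation}
So $\cU^!$ is obtained from $\cD/J=T_\LL(\DD\Vb\oplus\DD A)$ by imposing the coefficients of $\mu(\xi)-\xi\xi$, and these involve only $\DD\Vb$. This proves (i) and shows that $\cU^!=T_B(U)$ with $U=B\otimes\DD A\otimes B$. Since $(dB)$ is generated by the $d\hat v$, (ii) follows as well.

(iii) By the Leibniz rule and $d^2=0$, the map $d\colon U\to U\otimes_BU$ induces a bimodule map $\mu_W\colon W\to W\otimes_BW$. By \eqref{differential} we have $\mu_W(\eta)=\eta\eta$. In other words, on the generators $\DD A$ it is the transpose of the multiplication of $A$. Hence it is coassociative.

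Write $U=(B\otimes B)\oplus\overline U$, where $1\otimes1$ stands for $\sum_\ti\hat e_\ti$ and $\overline U=B\otimes\DD(\rad A)\otimes B$. The formula for $\varepsilon_W$ defines a map $\tilde\varepsilon\colon U\to B$ which is multiplication on $B\otimes B$ and zero on $\overline U$. Its kernel is $\Omega\oplus\overline U$, where $\Omega=\ker(B\otimes B\to B)$. By \eqref{differential}, the component of $db$ in $B\otimes B$ is $1\otimes b-b\otimes1$ when $b=\hat v$. By the Leibniz rule the same holds for all $b\in B$. Thus the projection $U\to B\otimes B$ maps $(dB)=B\,dB$ onto $\Omega$. It is injective on $(dB)$, with left inverse $b\otimes b'\mapsto b\,db'$. Therefore $\ker\tilde\varepsilon=(dB)\oplus\overline U$. It follows that $\varepsilon_W$ is well defined and surjective, with kernel isomorphic to $\overline U$. On generators, the counit axiom is the transpose of the unit axiom of $A$.

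Finally, each $\hat v$ and each $\hat a$ with $a\in\rad A$ lies in a component $e_\ti(-)e_\tl$ with $\ti<\tl$, and the relations of $B$ have no constant terms. So $B$ and $\overline U$ satisfy the directedness conditions for the opposite order.

(iv) Replacing $\fA$ by $\fA^{\op}$ reverses the products to the left of $\boxtimes$. Taking the opposite of the resulting bocs reverses those to the right. The combined effect is to reverse the products of $\xi$ and $\eta$. This preserves the equations $\mu(\xi)=\xi\xi$, $\eta\xi=\xi\eta$ and $\mu_W(\eta)=\eta\eta$.
\end{proof}

We therefore write $\fB=(B,W)$. The two middle expressions in \eqref{key} are the relations that appear in \cite[Sections 7 and 8]{BK18} as $(\dagger^*)$ and $(\dagger\dagger^*)$, with the same signs.

\begin{ex}\label{example}
We use the running example of \cite{BK18}. The algebra $A$ is the path algebra with arrows $a\colon\mathtt1\to\mathtt2$, $b\colon\mathtt2\to\mathtt3$ and $c\colon\mathtt1\to\mathtt3$. The bimodule $\Vb$ is freely generated by $\varphi\colon\mathtt1\to\mathtt2$, $\psi\colon\mathtt2\to\mathtt3$ and $\chi\colon\mathtt1\to\mathtt3$. The non-zero differentials of generators are $\partial c=\psi a+b\varphi$ and $\partial\chi=\psi\varphi$. Then $\Vb$ has the basis $\varphi,\psi,\chi,\psi a,b\varphi$, and
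\[
\mu(\xi)-\xi\xi=-\psi\varphi\boxtimes(\hat\chi+\hat\varphi\hat\psi).
\]
So $B$ is the path algebra with arrows $\hat\psi\colon\mathtt3\to\mathtt2$, $\hat\varphi\colon\mathtt2\to\mathtt1$ and $\widehat{\psi a},\widehat{b\varphi}\colon\mathtt3\to\mathtt1$.
\end{ex}

\section{The category $\cF(\nabla)$}\label{sec:nabla}

For an $\LL$-module $Y$, put
\[
Q(Y)=\DD Y\otimes A,\qquad F(Y)=\DD Q(Y)=\DD A\otimes Y .
\]
The first is a projective right $A$-module and the second is an injective left $A$-module. Every injective $A$-module is isomorphic to some $F(Y)$.

Let $Z$ be another $\LL$-module and $X$ an $A$-bimodule. An $A$-linear map
\[
\alpha\colon Q(Z)\longrightarrow Q(Y)\otimes_AX=\DD Y\otimes X
\]
is the same as an $\LL$-linear map $\DD Z\to\DD Y\otimes X$. Given a basis of $X$, it thus has a unique expression
\[
\alpha(\phi\otimes1)=\sum_x(\phi\circ f_x)\otimes x\qquad(\phi\in\DD Z),
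\]
where $f_x\colon e_\tl Y\to e_\ti Z$ is an arbitrary linear map for each basis vector $x\in e_\tl Xe_\ti$. We write $\alpha=\sum_xx\boxtimes f_x$. For a second such map $\beta\colon Q(Z')\to Q(Z)\otimes_AX'$, substitution gives
\begin{equation}\label{composition}
(\alpha\otimes1_{X'})\circ\beta=\alpha\beta ,
\end{equation}
where the right-hand side is the product \eqref{product}.

\begin{thm}\label{equivalence}
\begin{enumerate}[(i)]
\item For an $\LL$-module $Y$, the $B$-module structures on $Y$ extending the action of $\LL$ correspond bijectively to the $R$-module structures on $F(Y)$ extending the action of $A$.
\item For $B$-modules $Y$ and $Z$ there are isomorphisms $\Hom_\fB(Y,Z)\cong\Hom_R(F(Y),F(Z))$ which respect composition and identities.
\item An $\LL$-linear map $h\colon Y\to Z$ between $B$-modules is $B$-linear if and only if $1\otimes h\colon F(Y)\to F(Z)$ is $R$-linear.
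\end{enumerate}
Consequently, $F$ is an equivalence $\modu\fB\simeq\cF(\nabla)$.
\end{thm}

\begin{proof}
By duality and Lemma \ref{comodules}(i), we may replace $R$-module structures on $F(Y)$ by coactions on $Q(Y)$, and $R$-linear maps $F(Y)\to F(Z)$ by comodule maps $Q(Z)\to Q(Y)$.

(i) Let $e_\ti$ act on $Y$. Then $\xi_0$ becomes a counital map $Q(Y)\to Q(Y)\otimes_AV$. Any other $A$-linear map $Q(Y)\to Q(Y)\otimes_AV$ is counital if and only if its difference with $\xi_0$ takes values in $\DD Y\otimes\Vb$. So the counital maps are exactly those of the form
\[
\xi_Y=\xi_0-\sum_vv\boxtimes f_v .
\]
A family $(f_v)$ is the same as an action of $T_\LL(\DD\Vb)$ on $Y$, with $\hat v$ acting as $f_v$. By \eqref{composition}, coassociativity of $\xi_Y$ is the equation $\mu(\xi_Y)=\xi_Y\xi_Y$. By Proposition \ref{presentation}(i), it holds if and only if the action factors through $B$.

(ii) A $B$-bimodule map $f\colon B\otimes\DD A\otimes B\to\Hom_\Bbbk(Y,Z)$ is determined by the maps $f(\hat a)\colon e_\tl Y\to e_\ti Z$ for $a\in e_\tl Ae_\ti$, and these can be chosen freely. It is therefore the same as an $A$-linear map
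\[
\eta_f=\sum_aa\boxtimes f(\hat a)\colon Q(Z)\longrightarrow Q(Y).
\]
Applying $f$ to $\eta\xi-\xi\eta$ gives $\eta_f\xi_Z-\xi_Y\eta_f$. By Proposition \ref{presentation}(ii) and \eqref{composition}, $f$ factors through $W$ if and only if $(\eta_f\otimes1_V)\circ\xi_Z=\xi_Y\circ\eta_f$. This says that $\eta_f$ is a comodule map. Put $F(f)=\DD\eta_f$. The equation $\mu_W(\eta)=\eta\eta$ gives $\eta_{gf}=\eta_f\eta_g$, that is, $F(gf)=F(g)F(f)$. The identity of $Y$ in $\modu\fB$ corresponds to $\sum_\ti e_\ti\boxtimes e_\ti$, which is the identity of $Q(Y)$.

(iii) The map $1\otimes h$ is dual to $\alpha=\sum_\ti e_\ti\boxtimes he_\ti$, and
\[
\alpha\xi_Z-\xi_Y\alpha=\sum_vv\boxtimes(h\hat v-\hat vh).
\]
This vanishes if and only if $h$ commutes with the generators of $B$.

By (ii), $F$ is a fully faithful functor $\modu\fB\to\modu R$. By (i), its essential image consists of the modules that are injective over $A$. By Lemma \ref{comodules}(ii), this is $\cF(\nabla)$.
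\end{proof}

\begin{ex}
For $Y=\LL$ we have $Q(Y)=A$, so the $B$-module structures on $\LL$ are the grouplike elements of $V$. In Example \ref{example}, let $\hat\varphi$, $\hat\psi$ and $\hat\chi$ act by $-1$, and let $\widehat{\psi a}$ and $\widehat{b\varphi}$ act by zero. This $B$-module corresponds to the grouplike element $\omega+\varphi+\psi+\chi$.
\end{ex}

\section{The right algebra of the Ringel dual bocs}\label{sec:ringel}

\begin{thm}\label{main}
Let $\fA$ be a directed bocs with right algebra $R$, and let $\fB=(B,W)$ be its Ringel dual bocs. Then $T=F(B)=\DD A\otimes B$ is a characteristic tilting module for $R$, and $R_\fB\cong\End_R(T)^{\op}$. In particular, $R_\fB$ is Morita equivalent to the Ringel dual of $R$.
\end{thm}

\begin{proof}
By Theorem \ref{equivalence}, $T$ lies in $\cF(\nabla)$ and
\[
R_\fB=\End_\fB(B)^{\op}\cong\End_R(T)^{\op}.
\]
It remains to check the two conditions of Remark \ref{generator} for a module $M=F(Y)$, where $Y$ is a $B$-module.

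(a) Let $0\to M\to E\xrightarrow{p}T\to0$ be an exact sequence of $R$-modules. It splits over $A$, because $M$ is injective over $A$. So we may assume that $E=F(Y\oplus B)$ as an $A$-module and that $p=1\otimes h$, where $h\colon Y\oplus B\to B$ is the projection. By Theorem \ref{equivalence}(i), the action of $R$ on $E$ comes from some $B$-module structure on the $\LL$-module $Y\oplus B$. By Theorem \ref{equivalence}(iii), $h$ is $B$-linear for this structure. Hence $h$ has a $B$-linear section $s$, and $1\otimes s$ is an $R$-linear section of $p$.

(b) Choose an exact sequence of $B$-modules $0\to Z\to B^m\to Y\to0$ and apply the exact functor $\DD A\otimes-$. By Theorem \ref{equivalence}(iii), the result is an exact sequence of $R$-modules $0\to F(Z)\to T^m\to M\to0$, and $F(Z)\in\cF(\nabla)$.
\end{proof}

If $\fA$ is a directed bocs associated with a quasi-hereditary algebra $\Lambda$, then $R$ and $\Lambda$ have the same Ringel dual up to Morita equivalence. Since $\fB=\fA^!$, this proves both theorems of the introduction.

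\begin{rmk}
The isomorphism in Theorem \ref{main} also matches the quasi-hereditary structures. As $\dim\Hom_R(\Delta(\tl),\nabla(\ti))=\delta_{\ti\tl}$, adjunction shows that the injective $A$-module $\nabla(\ti)$ has socle $L(\ti)$. Hence $\nabla(\ti)\cong F(S_\ti)$, where $S_\ti$ is the simple $B$-module at $\ti$. Since $W$ is projective as a left $B$-module, we get
\[
\Hom_R(T,\nabla(\ti))\cong\Hom_\fB(B,S_\ti)\cong\Hom_B(W,S_\ti)\cong R_\fB\otimes_BS_\ti .
\]
On the left are the standard modules of the Ringel dual. On the right are those of $R_\fB$, by Theorem \ref{kko}.
\end{rmk}

\begin{ex}
By the preceding remark, $F$ turns a composition series of $B$ into a costandard filtration of $T$. Thus $\nabla(\ti)$ has dimension $\dim e_\ti A$ and occurs $\dim e_\ti B$ times in $T$. In Example \ref{example} the dimensions are $1,2,4$ and the multiplicities are $5,2,1$, so $\dim T=13$.
\end{ex}

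\begin{thebibliography}{BCKK26}

\bibitem[BCKK26]{BCKK26}
T. Brzezi\'nski, T. Conde, S. Koenig and J. K\"ulshammer, \emph{Comparing self-dual corings, Frobenius corings and Ringel self-duality}, arXiv:2608.03299 (2026).

\bibitem[BK18]{BK18}
A. Bodzenta and J. K\"ulshammer, \emph{Ringel duality as an instance of Koszul duality}, J. Algebra \textbf{506} (2018), 129--187. Numbering as in arXiv:1701.06222.

\bibitem[BKK20]{BKK20}
T. Brzezi\'nski, S. Koenig and J. K\"ulshammer, \emph{From quasi-hereditary algebras with exact Borel subalgebras to directed bocses}, Bull. Lond. Math. Soc. \textbf{52} (2020), 367--378.

\bibitem[Brz03]{Brz03}
T. Brzezi\'nski, \emph{The structure of corings with a grouplike element}, Banach Center Publ. \textbf{61} (2003), 21--35; arXiv:math/0108117.

\bibitem[BW03]{BW03}
T. Brzezi\'nski and R. Wisbauer, \emph{Corings and comodules}, London Math. Soc. Lecture Note Ser. 309, Cambridge University Press, 2003.

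\bibitem[Con20]{Con20}
T. Conde, \emph{All exact Borel subalgebras and all directed bocses are normal}, arXiv:2010.04128 (2020).

\bibitem[CPS88]{CPS88}
E. Cline, B. Parshall and L. Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. \textbf{391} (1988), 85--99.

\bibitem[DR92]{DR92}
V. Dlab and C. M. Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, in: Representations of algebras and related topics (Kyoto, 1990), London Math. Soc. Lecture Note Ser. 168, Cambridge University Press, 1992, 200--224.

\bibitem[KKO14]{KKO14}
S. Koenig, J. K\"ulshammer and S. Ovsienko, \emph{Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes}, Adv. Math. \textbf{262} (2014), 546--592.

\bibitem[Koe95]{Koe95}
S. Koenig, \emph{Exact Borel subalgebras of quasi-hereditary algebras. I}, with an appendix by L. Scott, Math. Z. \textbf{220} (1995), 399--426.

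\bibitem[Rin91]{Rin91}
C. M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem[Roi80]{Roi80}
A. V. Roiter, \emph{Matrix problems and representations of BOCS's}, in: Representation theory I (Ottawa, 1979), Lecture Notes in Math. 831, Springer, 1980, 288--324.

\end{thebibliography}

\end{document}
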